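# Sharp rates of convergence of boundary random walks to Feller's Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erhard, Franco, Jara and Pimenta proved that boundary random walks converge to the general Brownian motion on the half-line. On part of the parameter range they bounded the error at a fixed time, in a metric for vague convergence. We find the exact order of the error, in Kolmogorov and Wasserstein distance, for all parameters. We also prove a Komlós–Major–Tusnády bound for whole paths, which attains the optimal order $n^{-1}\log n$ for suitable parameters. Finally, for every Feller Brownian motion, including those with infinitely many jumps from the boundary, we construct a walk of mesh $h$ with Skorokhod error $O(h)$ and, after rounding, total variation error $O(h^2/t)$. The constants in these last two bounds do not depend on the boundary condition.

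## 1. Introduction and results

### 1.1 Setting

Let $\mathbb N=\{0,1,\dots\}$ and $\mathbb G=[0,\infty)\cup\{\Delta\}$, with metric $d(x,y)=1\wedge|x-y|$ and $d(x,\Delta)=1$. Write $d_W$ for the associated 1-Wasserstein distance and $d_K(\mu,\mu')=\sup_y|\mu[0,y]-\mu'[0,y]|$. An unmarked norm $\|\cdot\|$ is a supremum norm.

A *Feller Brownian motion* $X$ [F, IM] has generator $\frac12\varphi''$ with boundary condition
$$c_1\varphi(0)+\tfrac{c_3}2\varphi''(0)=\mathcal B\varphi,\qquad \mathcal B\varphi:=c_2\varphi'(0)+\int(\varphi(x)-\varphi(0))\,\nu(dx).\tag{1.1}$$
Here $c_i\ge0$, and $\nu$ is a measure on $(0,\infty)$ with $\int(1\wedge x)\,d\nu<\infty$, which must be infinite if $c_2=c_3=0$. We write $P_t$ for the transition kernel on $\mathbb G$.

If $\nu=0$, then $X$ is a *general Brownian motion*, and we normalize $\mathsf c=(c_1,c_2,c_3)$ to lie in the simplex $\Sigma=\{c_i\ge0,\ \sum c_i=1\}$. The vertex $c_1=1$ denotes Brownian motion killed at $0$.

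A *boundary walk* of mesh $h$ jumps from $jh$, $j\ge1$, to each neighbour at rate $1/(2h^2)$. From $0$ it jumps to $jh$ at rate $a_j/m$ and to $\Delta$ at rate $a_\Delta/m$. Its data $\mathsf a=(a_\Delta,m,a_1,a_2,\dots)$ are nonnegative and summable, with $m>0$. Its transition kernel is $Q^{\mathsf a}_t$.

The walk $X_n$ of [EFJP] has mesh $1/n$ and starts at $\lfloor un\rfloor/n$, where $u>0$. From $0$ it dies at rate $n^2k$ and jumps to $1/n$ at rate $n^2q$, where
$$k=An^{-\alpha},\qquad q=Bn^{-\beta},\qquad A,B>0,\quad\alpha,\beta\in[0,\infty].\tag{1.2}$$

### 1.2 Previous results

The functional central limit theorem of [EFJP] identifies the limit of $X_n$. It bounds the error at a fixed time in a metric $\mathbf d$ built from countably many smooth test functions. It gives no rate for $1<\beta\le2$ or for the killed limit, no lower bounds, and no rate for paths.

Arroyave, Barros and Pimenta [ABP] treated such limits by martingale problems. Li and Wang [LW1, LW2] approximated all Feller Brownian motions by discrete-time boundary walks. These are weak convergence theorems, without rates.

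For a fixed sticky diffusion, second-order Markov chain schemes are known at fixed times [BH, MLZ], with constants depending on the model. For paths, Ankirchner, Kruse and Urusov [AKU] and Anagnostakis, Lejay and Villemonais [ALV] give Wasserstein rates for embedded schemes. They treat general diffusions, without killing or jumps. For sticky Brownian motion in the uniform norm, [ALV] obtain $h^{1/4-o(1)}$ on a uniform grid and $h^{1/2-o(1)}$ on an adapted grid.

### 1.3 New results

Let $e_j(x)=(1-|x/h-j|)^+$. Let $\Pi_h$ be random rounding, which sends $x$ to $jh$ with probability $e_j(x)$ and fixes $\Delta$. The *canonical walk* of $X$ has data $\mathsf a^*$ given by
$$a^*_\Delta=c_1,\qquad m^*=c_3+hc_2+\frac{h^2}3\int(1-e_0^3)\,d\nu,$$
$$a^*_j=\frac{c_2}h1_{j=1}+\int\Big[e_j+\tfrac16\big(e_{j+1}^3-2e_j^3+1_{j\ge2}\,e_{j-1}^3\big)\Big]d\nu .$$
For sticky Brownian motion this is the known second-order scheme. Put
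$$\|\mathsf a\|_t=|a_\Delta|+|m|/t+\sum_{j\ge1}|a_j|\,(1\wedge jh/\sqrt t).$$

**Theorem 1 (universal local limit theorem).** There is an absolute constant $C$ such that, for every Feller Brownian motion, all $h,t>0$ and every boundary walk $\mathsf a$ of mesh $h$,
$$\sup_{x\in h\mathbb N}\big\|Q^{\mathsf a}_t(x,\cdot)-P_t(x,\cdot)\Pi_h\big\|_{TV}\le C\Big(\frac{h^2}t+\frac{\|\mathsf a-\mathsf a^*\|_t}{\|\mathsf a^*\|_t}\Big).$$
In particular, $d_K(Q^{\mathsf a^*}_t(x,\cdot),P_t(x,\cdot))\le Ch/\sqrt t$. The order $h^2/t$ is optimal for every boundary condition.

**Theorem 2 (universal Skorokhod rate).** Any Feller Brownian motion $X$ and its canonical walk $Y$, started at the same point of $h\mathbb N$, can be coupled with a random increasing homeomorphism $\theta$ of $[0,\infty)$ as follows. The processes $X\circ\theta$ and $Y$ have the same lifetime, $|X_{\theta(t)}-Y_t|\le2h$ throughout that lifetime, and
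$$E\sup_{t\le T}|\theta(t)-t|^2\le Ch^2(T+h^2)\qquad\text{for all }T,$$
where $C$ is absolute.

When $\nu=0$, continuity of $X$ forces a spatial error of at least $h/2$ once $Y$ has made a step. So the order $h$ is optimal.

For the walk $X_n$, define
$$\mathsf c^n=\frac{(n^2k,\ nq,\ 1)}{n^2k+nq+1}\in\Sigma,\qquad \varepsilon_n=\frac1n+|\mathsf c^n-\mathsf c|.$$

**Theorem 3 (exact Berry–Esseen rate).** Fix $u,t>0$. Let $\mu_n$ be the law of $X_n(t)$, and let $\mu_{\mathsf c}$ be the law at time $t$ of the general Brownian motion with parameters $\mathsf c$ started at $u$. For all $n\ge1$, all $k,q\ge0$ and all $\mathsf c\in\Sigma$,
$$d_K(\mu_n,\mu_{\mathsf c})\asymp d_W(\mu_n,\mu_{\mathsf c})\asymp\varepsilon_n,$$
with constants depending only on $u$ and $t$.

Under (1.2), with $\mathsf c=\lim\mathsf c^n$, this gives the following table.

| Limit | Range | Exact order $\varepsilon_n$ | Bound on $\mathbf d$ in [EFJP] |
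|---|---|---|---|
| mixed | $\alpha=2,\ \beta=1$ | $n^{-1}$ | same |
| sticky | $\alpha>2,\ \beta=1$ | $n^{-1}+n^{2-\alpha}$ | same |
| reflected | $\beta<1,\ \alpha>\beta+1$ | $n^{\beta-1}+n^{\beta+1-\alpha}$ | same |
| elastic | $\beta<1,\ \alpha=\beta+1$ | $n^{\beta-1}$ | extra term $n^{-\beta}$ if $\beta>0$ |
| exponential holding | $\alpha=2,\ \beta>1$ | $n^{-1}+n^{1-\beta}$ | extra term $n^{2-\beta}$; none if $\beta\le2$ |
| absorbed | $\alpha>2,\ \beta>1$ | $n^{-1}+n^{1-\beta}+n^{2-\alpha}$ | extra term $n^{2-\beta}$; none if $\beta\le2$ |
| killed | $\alpha<2\wedge(\beta+1)$ | $n^{-1}+n^{\alpha-2}+n^{\alpha-\beta-1}$ | none |

Hypothesis (G3) of [EFJP] and the inequality $\|f'\|\le\|f\|+\|f''\|$ give $\mathbf d\le Cd_W$. Our upper bounds therefore hold in their metric too. In the elastic case $\mathsf c=(A,B,0)/(A+B)$, as in their proof; their statement interchanges $c_1$ and $c_2$.

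**Theorem 4 (strong approximation).** Assume (1.2), and suppose that $\mathsf c=\lim\mathsf c^n$ has $c_1\ne1$. This covers the first six rows of the table. Let $X$ be the limit process started at $u>0$, let $T>0$, and set
$$\mathcal W_n=\inf_{\text{couplings}}E\sup_{t\le T}d(X_n(t),X(t)).$$
There is a constant $C$ such that, for all large $n$,
$$C^{-1}\Big(\varepsilon_n+\frac{\log n}n\Big)\le\mathcal W_n\le C\,\varepsilon_n\log n .$$

In particular, $\mathcal W_n\asymp n^{-1}\log n$ whenever $\varepsilon_n\asymp n^{-1}$. Every general Brownian motion with $c_1\neq1$ arises from such parameters. We do not determine the exact power of the logarithm for the other parameters.

In Sections 2, 3 and 5, all constants are absolute. Theorems 1 and 2 are invariant under Brownian scaling, so we prove them with $h=1$.

## 2. Proof of Theorem 1

We compare resolvents on a sector, a standard method in numerical analysis [T]. The use of a corrector follows [EFJP].

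### 2.1 Uniform resolvent bounds

For $|\arg\lambda|\le2\pi/3$, put $s=|\lambda|^{1/2}$ and $z=\sqrt{2\lambda}$. Let $R^0_\lambda$ have kernel $(e^{-z|x-y|}-e^{-z(x+y)})/z$. Substitution in (1.1) shows that the resolvent of $X$ is
$$R_\lambda f(x)=R^0_\lambda f(x)+e^{-zx}\,\frac{c_3f(0)+\mathcal BR^0_\lambda f}{\Psi},\qquad \Psi=c_1+c_2z+c_3\lambda+\int(1-e^{-zx})\,d\nu.\tag{2.1}$$

For the walk, put
$$\zeta=2\operatorname{arsinh}(z/2)=\int_0^1z(1+r^2\lambda/2)^{-1/2}\,dr .$$
The integral shows that $|\arg\zeta|\le\pi/3$. Since $\lambda=2\sinh^2(\zeta/2)$, it follows that $1\wedge|\zeta|\asymp1\wedge s$.

Let $G^0_\lambda$ have kernel $(e^{-\zeta|i-j|}-e^{-\zeta(i+j)})/\sinh\zeta$, and let $L$ be the generator of the walk $\mathsf a$. The unique bounded solution of $(\lambda-L)v=f$ is
$$G_\lambda f(j)=G^0_\lambda f(j)+e^{-\zeta j}\,\frac{mf_0+\sum_ia_iG^0_\lambda f(i)}{a_\Delta+m\lambda+\sum_ia_i(1-e^{-\zeta i})}.\tag{2.2}$$
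Both formulas hold whenever their denominators are nonzero.

**Lemma 5.** There is an absolute $\delta\in(0,\pi/6]$ such that the following hold for $|\arg\lambda|\le\pi/2+\delta$.

(i) We have $|\Psi|\asymp c_1+c_2s+c_3s^2+\int(1\wedge sx)\,d\nu$. Moreover, $\|R_\lambda f\|\le Cs^{-2}\|f\|$ and $\|(R_\lambda f)'\|\le Cs^{-1}\|f\|$. On $(0,\infty)$, the kernel of $R_\lambda$ has a density bounded by $C/s$.

(ii) We have
$$\|G_\lambda f\|\le C\Big(s^{-2}\sup_{j\ge1}|f_j|+\frac{m|f_0|}{\|\mathsf a\|_{1/|\lambda|}}\Big)\le C's^{-2}\|f\|,$$
and $|G_\lambda f(j)-G_\lambda f(0)|\le Cs^{-2}(1\wedge sj)\|f\|$.

*Proof.* If $|\arg w|\le\pi/3$, then
$$\operatorname{Re}(1-e^{-w})\ge1-e^{-|w|/2},\qquad|1-e^{-w}|\le2\wedge|w|.$$
Hence $\psi=\Psi-c_3\lambda$ satisfies
$$\operatorname{Re}\psi\asymp|\psi|\asymp c_1+c_2s+\int(1\wedge sx)\,d\nu.$$
Thus $\psi=0$ or $|\arg\psi|\le\pi/2-2\delta$, for an absolute $\delta$. The angle between $\psi$ and $\lambda$ is then at most $\pi-\delta$, so $|\Psi|\asymp|\psi|+c_3|\lambda|$. The same argument shows that the denominator in (2.2) has modulus comparable to $\|\mathsf a\|_{1/|\lambda|}$.

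The explicit kernel of $R^0_\lambda$ is bounded by $C(1\wedge sx)/s$, and it gives
$$|R^0_\lambda f(x)|\le Cs^{-2}(1\wedge sx)\|f\|,\qquad\|(R^0_\lambda f)'\|\le Cs^{-1}\|f\|.$$
Inserting these bounds in (2.1) proves (i).

Next, $G^0_\lambda f$ is the convolution of $e^{-\zeta|j|}/\sinh\zeta$ with the odd extension of $(f_j)_{j\ge1}$. This kernel has $\ell^1$ norm
$$|\lambda|^{-1}\coth(\operatorname{Re}\zeta/2)\,|\tanh(\zeta/2)|\le Cs^{-2},$$
and its first difference has $\ell^1$ norm at most $C|\zeta|s^{-2}$. Therefore $|G^0_\lambda f(j)|\le Cs^{-2}(1\wedge sj)\sup_{i\ge1}|f_i|$. Inserting this in (2.2) proves (ii). ∎

Let $\Gamma_t$ be the boundary of $\{|\arg\lambda|\le\pi/2+\delta,\ |\lambda|\ge1/t\}$. By Lemma 5, the inversion formula for analytic semigroups applies:
$$P_t=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}R_\lambda\,d\lambda,\qquad Q^{\mathsf a}_t=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}G_\lambda\,d\lambda.\tag{2.3}$$
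For $r=0$ and $r=\frac12$ we have $\int_{\Gamma_t}|e^{\lambda t}||\lambda|^{-r}|d\lambda|\le Ct^{r-1}$. Hence (i) gives
$$P_t(x,dy)\le Ct^{-1/2}dy\ \text{ on }(0,\infty),\qquad\|P_t(x,\cdot)-P_t(x',\cdot)\|_{TV}\le C\frac{|x-x'|}{\sqrt t}.\tag{2.4}$$

### 2.2 The canonical walk

Let $L^*$ and $G^*_\lambda$ be the generator and resolvent of the canonical walk. Take a finitely supported $f$ on $\mathbb N$ with $\|f\|\le1$. Put $F=\sum f_je_j$ and $w=R_\lambda F$. We claim that, throughout the sector,
$$\sup_j|w(j)-G^*_\lambda f(j)|\le C.\tag{2.5}$$
For $s\ge1$ this follows from Lemma 5, so assume $s\le1$.

The function $g=\frac12w''=\lambda w-F$ satisfies $\|g\|\le C$. Define the corrected function and its residual by
$$v_j=w(j)+f_j/3,\qquad r=(\lambda-L^*)v-f.$$

*Interior residual.* For $j\ge1$ we have $L^*w(j)=\int e_jg\,dx$ and $\int e_jF\,dx=f_j+\frac13L^*f(j)$. Since $\|w''\|\le C$,
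$$L^*v(j)=\lambda\int e_jw\,dx-f_j=g(j)+O(s^2).\tag{2.6}$$
Thus $r_j=O(s^2)$ for $j\ge1$.

*Boundary residual.* Define
$$\kappa=\tfrac13(1-e_0^3),\qquad\mathcal Sv=\sum_{j\ge0}v_je_j+\tfrac13\sum_{j\ge1}L^*v(j)\,e_j^3.$$
Both functions are $C^2$ on $[0,\infty)$. For $\mathcal Sv$, this is because the jumps in the derivatives of the two sums cancel. They satisfy
$$\tfrac12\kappa''=-e_0,\qquad\tfrac12(\mathcal Sv)''=\sum_{j\ge1}L^*v(j)\,e_j.$$
The definition of $\mathsf a^*$ says exactly that
$$m^*=c_3+\mathcal B\kappa,\qquad m^*L^*v(0)=-c_1v_0+\mathcal B\mathcal Sv.$$
Combining these identities with the boundary condition $c_3g(0)=-c_1w(0)+\mathcal Bw$ gives
$$m^*r_0=\tfrac13(m^*\lambda+c_1)f_0+\mathcal BD,\qquad D:=w+g(0)\kappa-\mathcal Sv.$$

Let $I$ denote linear interpolation from $\mathbb N$. Since $\|w-Iw\|\le C$, (2.6) gives $\|D\|\le C$ and
$$\tfrac12D''=g-Ig+O(s^2)=\lambda(w-Iw)+O(s^2)=O(s^2).$$
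Taylor's formula with step $1/s$ then gives $\|D'\|\le Cs$. Consequently
$$|\mathcal BD|\le C\Big(c_2s+\int(1\wedge sx)\,d\nu\Big).$$
Now $a^*_j\ge c_21_{j=1}+\frac23\int e_j\,d\nu$ and $\sum_je_j(x)(1\wedge sj)\ge\frac12(1\wedge sx)$. Hence $m^*|r_0|\le C\|\mathsf a^*\|_{1/|\lambda|}$.

Lemma 5(ii) now yields $\|v-G^*_\lambda f\|=\|G^*_\lambda r\|\le C$, which proves (2.5). By (2.3),
$$\sup_j|P_tF(j)-Q^{\mathsf a^*}_tf(j)|\le C/t.$$
Here $P_tF(j)$ is the integral of $f$ against $P_t(j,\cdot)\Pi_1$. Both measures have mass one, so their discrepancy at $\Delta$ is controlled by their discrepancy on $\mathbb N$. This proves the total variation bound for $\mathsf a=\mathsf a^*$.

By (2.4), rounding changes a distribution function by at most $C/\sqrt t$. The Kolmogorov bound follows.

### 2.3 Other walks, and optimality

Let $v=G_\lambda f$, for the walk $\mathsf a$. Then $r=(\lambda-L^*)v-f$ vanishes off $0$, and
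$$m^*r_0=(m^*-m)(\lambda v_0-f_0)+(a^*_\Delta-a_\Delta)v_0-\sum_j(a^*_j-a_j)(v_j-v_0).$$
Two applications of Lemma 5(ii) give, for $|\lambda|\ge1/t$,
$$\|G_\lambda f-G^*_\lambda f\|\le\frac C{|\lambda|}\,\frac{\|\mathsf a-\mathsf a^*\|_{1/|\lambda|}}{\|\mathsf a^*\|_{1/|\lambda|}}\le Ct\,\frac{\|\mathsf a-\mathsf a^*\|_t}{\|\mathsf a^*\|_t}.$$
Integrating over $\Gamma_t$ completes the upper bound.

For optimality, test against $\cos((j-x)/\sqrt t)$ and let $x\to\infty$, so that the boundary has no effect. The walk gives
$$\exp\big(-t(1-\cos t^{-1/2})\big)=e^{-1/2}\big(1+\tfrac1{24t}+O(t^{-2})\big).$$
By Poisson summation, the rounded Gaussian gives $e^{-1/2}(1-\frac1{12t}+O(t^{-2}))$. The difference has order $1/t$. ∎

## 3. Proof of Theorem 2

We embed the walk in $X$, as in [AKU, ALV], but take its holding times at $0$ from the local time of $X$.

We use the following excursion description [IM, R]. There is a local time $\ell$ at $0$ with $\int_0^t1_{\{X_r=0\}}dr=c_3\ell_t$. Indexed by $\ell$, the excursions form a Poisson process, stopped at death, with intensity
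$$c_1\delta_\Delta+c_2\mathbf n+\int\mathbb P^0_x\,\nu(dx).$$
Here $\mathbb P^0_x$ is the law of Brownian motion from $x$ stopped at $0$. Itô's measure $\mathbf n$ is normalized by $\mathbf n(\sup\ge1)=1$. The integral under $\mathbf n$ of the time until an excursion reaches $1$ or ends is then $1$.

For $j\ge1$ put
$$b_j=c_21_{j=1}+\int e_j\,d\nu,\qquad p_j=\frac1{3b_j}\int e_j^3\,d\nu\le\frac13,$$
with $p_j=0$ if $b_j=0$. Let $\Lambda=c_1+\sum_jb_j=c_1+c_2+\int(1\wedge x)\,d\nu$.

**Construction.** Set $\sigma_0=\tau_0=0$ and $Z_i=X_{\tau_i}$. Step $i$ is defined as follows.

- If $Z_i=j\ge1$, let $\sigma_{i+1}=\tau_{i+1}$ be the next exit time from $(j-1,j+1)$. Let $H_i$ be an independent exponential variable of mean $1$.
- If $Z_i=0$, let $\sigma_{i+1}$ be the next exit time from $[0,1)$. Then wait until $X\in\mathbb N\cup\{\Delta\}$. If $X$ is now at $j$, then with probability $p_j$ wait further until it leaves $(j-1,j+1)$. Call the resulting time $\tau_{i+1}$. Put $H_i=m^*(\ell_{\sigma_{i+1}}-\ell_{\tau_i})$.

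The construction terminates at $\Delta$, or at $0$ if $\Lambda=0$. Set $T_i=H_0+\dots+H_{i-1}$ and $Y_t=Z_i$ on $[T_i,T_{i+1})$. Keep $Y$ constant after termination.

In a step from $0$, the local time used is exponential with rate $\Lambda$, and it is independent of the excursion that leaves $[0,1)$. That excursion first meets $\mathbb N\setminus\{0\}$ at $j$ with probability $b_j/\Lambda$. So $Z_{i+1}=j\ge1$ with probability
$$\Lambda^{-1}\big(b_j(1-p_j)+\tfrac12b_{j+1}p_{j+1}+\tfrac121_{j\ge2}\,b_{j-1}p_{j-1}\big)=a^*_j/\Lambda.$$
Also $Z_{i+1}=\Delta$ with probability $c_1/\Lambda$, and $Z_{i+1}=0$ with probability at most $1/6$. Hence $Y$ is the canonical walk.

**The two clocks.** We show that $M_i=\tau_i-T_i$ is a martingale whose increments have bounded conditional variance. This is clear for steps from positive sites.

Write $\{x\}$ for the fractional part of $x$. By the compensation formula, a step from $0$ has mean duration
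$$\Lambda^{-1}\Big(c_3+c_2+\int\{x\}(1-\{x\})\,d\nu+\sum_jb_jp_j\Big).$$
Since $\{x\}(1-\{x\})=\frac13(1-\sum_{j\ge0}e_j(x)^3)$, this equals $m^*/\Lambda$, which is the mean of $H_i$.

For the variance, let $J$ be the time spent in $(0,1)$ before leaving $[0,1)$. The increment of $M$ is
$$J+(\tau_{i+1}-\sigma_{i+1})-(m^*-c_3)(\ell_{\sigma_{i+1}}-\ell_{\tau_i}).$$
We have $E_0J=\Lambda^{-1}(c_2+\int_{(0,1)}x(1-x)\,d\nu)\le1$, so $\sup_xE_xJ\le5/4$. The Markov property gives $E_0J^2\le2(5/4)^2$. The second term is a sum of at most two Brownian exit times from intervals of length at most $2$. The third term has second moment at most $2$, because $0\le m^*-c_3\le\Lambda$.

Let $N$ be the first index at which $T_i>T$ or the construction terminates. Before $N$, the expected number of steps from positive sites is at most $T+1$. A step from $0$ returns to $0$ with probability at most $1/6$, so $EN\le C(T+1)$. Doob's inequality, together with a bound of the second maximum by a sum, gives
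$$E\max_{i\le N}M_i^2+E\max_{i\le N}(\tau_i-\sigma_i)^2\le C(T+1).$$

Let $\theta$ be piecewise linear with $\theta(T_i)=\sigma_i$, and of slope one after termination. Since $\theta(T_i)-T_i=M_i-(\tau_i-\sigma_i)$, the last display is the required bound on $\theta$. Finally, $X$ stays within distance $2$ of $Z_i$ on $[\sigma_i,\sigma_{i+1})$, and it dies at time $\sigma_i$ if $Z_i=\Delta$. ∎

## 4. Proof of Theorem 3

In this section constants depend on $u$ and $t$.

**Lemma 6.** For $\mathsf c,\mathsf c'\in\Sigma$, both $d_K(\mu_{\mathsf c},\mu_{\mathsf c'})$ and $d_W(\mu_{\mathsf c},\mu_{\mathsf c'})$ are comparable to $|\mathsf c-\mathsf c'|$.

*Proof.* Put
$$(\psi_1,\psi_2,\psi_3)=(1,z,\lambda),\qquad(\eta_1,\eta_2,\eta_3)=(\delta_\Delta/\lambda,\ 2e^{-zy}dy,\ \delta_0).$$
By (2.1), the Laplace transform in time of $\mu_{\mathsf c}$ is $R^0_\lambda(u,\cdot)+e^{-zu}\Psi^{-1}\sum_jc_j\eta_j$, where $\Psi=\sum_jc_j\psi_j$. This also holds when $c_1=1$. Let $\Psi'$ be the function associated with $\mathsf c'$. Then
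$$\mu_{\mathsf c}-\mu_{\mathsf c'}=\mathcal A_{\mathsf c,\mathsf c'}w:=\frac1{2\pi i}\int_{\Gamma_t}\frac{e^{\lambda t-zu}}{\Psi\Psi'}\sum_{j<l}w_{jl}(\psi_l\eta_j-\psi_j\eta_l)\,d\lambda,$$
where $w_{jl}=c_jc'_l-c_lc'_j$. Since $c_j-c'_j=\sum_lw_{jl}$, we have $|w|\asymp|\mathsf c-\mathsf c'|$.

Regard $\mathcal A_{\mathsf c,\mathsf c'}$ as a linear map on all $w\in\mathbb R^3$, with values in the signed measures of mass zero. By Lemma 5(i) and dominated convergence, it depends continuously on $(\mathsf c,\mathsf c')\in\Sigma^2$ in total variation. Both distances come from norms dominated by total variation. By compactness, it suffices to show that each $\mathcal A_{\mathsf c,\mathsf c'}$ is injective.

Suppose $\mathcal A_{\mathsf c,\mathsf c'}w=0$. Its density at $y>0$ is
$$\frac1{\pi i}\int_{\Gamma_t}\frac{e^{\lambda t-z(u+y)}}{\Psi\Psi'}(w_{23}\lambda-w_{12})\,d\lambda.$$
The product $\Psi\Psi'$ is a polynomial in $z$. Apply this polynomial, with $z$ replaced by $-\partial_y$, to the density. We obtain
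$$\big(\tfrac12w_{23}\partial_y^2-w_{12}\big)g_t(u+y)=0,\qquad g_t(x)=\frac{x\,e^{-x^2/2t}}{\sqrt{2\pi t^3}}.$$
Since $g_t''/g_t$ is not constant on $(u,\infty)$, it follows that $w_{12}=w_{23}=0$.

Both $\Psi$ and $\Psi'$ are Bernstein functions of $\lambda$. So $1/(\Psi\Psi')$ is the Laplace transform of a positive measure $U$. This transform decays at most polynomially, which forces $U[0,t)>0$. The mass of $\mathcal A_{\mathsf c,\mathsf c'}w$ at $\Delta$ is $w_{13}\int_{[0,t)}g_{t-r}(u)\,U(dr)$, and the integral is positive. Hence $w_{13}=0$. ∎

Let $h=1/n$. The walk $X_n$ has data $(a_\Delta,m,a_1)=(c^n_1,c^n_3,c^n_2/h)$. The canonical data $\mathsf a^*$ of $\mathsf c^n$ differ only in that $m^*=c^n_3+hc^n_2$. For $h\le\sqrt t$,
$$\|\mathsf a-\mathsf a^*\|_t=hc^n_2/t,\qquad\|\mathsf a^*\|_t\ge c^n_2/\sqrt t.$$
Let $\operatorname{dist}$ be $d_K$ or $d_W$. Theorem 1 and (2.4) give $\operatorname{dist}(\mu_n,\mu_{\mathsf c^n})\le C/n$. This bound is trivial for $h>\sqrt t$. By Lemma 6,
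$$C^{-1}|\mathsf c^n-\mathsf c|-C/n\le\operatorname{dist}(\mu_n,\mu_{\mathsf c})\le C\varepsilon_n.$$

The density of $\mu_{\mathsf c}$ dominates that of killed Brownian motion, so it is bounded below on $[1,2]$. Since $\mu_n$ lives on a lattice of mesh $1/n$, we also have $\operatorname{dist}(\mu_n,\mu_{\mathsf c})\ge C^{-1}/n$. A convex combination of the two lower bounds proves Theorem 3. ∎

## 5. Coupling first-passage paths

Say that $Z$ has an *exponential tail* if $P(|Z|>y)\le Ce^{-y/C}$. We use two theorems of [KMT].

- If $F_K$ is the empirical distribution function of $K$ independent uniform variables, there is a Brownian bridge $B^\circ$ with $\sup_r|K(F_K(r)-r)-\sqrt K B^\circ(r)|\le C\log(K+1)+Z$, where $Z$ has an exponential tail.
- A centred random walk with variance one and exponential moments can be coupled with Brownian motion so that the expected maximal error up to time $N\ge2$ is $O(\log N)$.

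Applied to unit-time increments, the second statement also covers continuous-time simple random walk. We need a coupling that matches hitting times as well as paths.

**Lemma 7.** Let $S$ be a rate-one simple random walk from an integer $j\ge1$, and let $W$ be a Brownian motion from $x>0$. Stop them at their respective hitting times $\tau'$ and $\tau$ of $0$.

(a) They can be coupled so that
$$P(\tau\ne\tau')\le C\frac{1+|x-j|}j,\qquad E\big[\|S-W\|;\ \tau=\tau'\big]\le C\big(|x-j|+\log(j+1)\big).$$

(b) If $x=j=1$, they can be coupled so that $|\tau-\tau'|\le C_0$ for an absolute $C_0$, and $\|S-W\|$ has an exponential tail.

We first record an elementary fact. If $x=1$ and $V\ge0$ has an exponential tail, then
$$\operatorname{osc}(W,V):=\sup_{|t-t'|\le V}|W_t-W_{t'}|\quad\text{has an exponential tail.}\tag{5.1}$$
To see this, take $y\ge1$ and discard the events $V>y$ and $\tau>e^{y/32}$. An oscillation larger than $y$ must then occur on one of at most $e^{y/32}+1$ intervals $[ly,(l+2)y]$. Each such event has probability at most $2e^{-y/16}$.

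*Proof of Lemma 7.*

**Step 1: hitting times.** Suppose first that $x=j$. The densities of $\tau'$ and $\tau$ are $j/t$ times the respective free transition densities at displacement $j$. By the local central limit theorem [LL, Chapter 2], those transition densities differ by at most $Ct^{-3/2}$ for $t\ge1$. So the hitting-time densities differ by at most $Cjt^{-5/2}$.

Doob's fourth-moment inequality gives $P(\tau\le j^{3/2})+P(\tau'\le j^{3/2})\le C/j$. The two laws are therefore within $C/j$ in total variation. Moving the Brownian starting point from $j$ to $x$ rescales $\tau$, which adds at most $C|x-j|/j$. For (a), we couple $\tau$ and $\tau'$ maximally.

When $x=j=1$, the two tail functions differ by $O(t^{-3/2})$, while the density of $\tau$ is of order $t^{-3/2}$. The quantile coupling then has $|\tau-\tau'|\le C_0$. We use it for (b).

**Step 2: a Lipschitz transformation.** This construction is in the spirit of Bertoin and Pitman [BP]. Let $b$ be a path on $[0,1]$ with $b(0)=0$ and $b(1)=-i\le0$, and let $0\le I\le i$. Define
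$$M(r)=\sup_{[0,r]}b,\qquad M'(r)=\sup_{[r,1]}b,\qquad\bar b=M\wedge M',\qquad\ell=M+M(1)-M',$$
$$\mathcal T(b,I)=\bar b-b+i-\ell+2\min\{(\ell-I)^+,M(1)\}.$$
The map $\mathcal T$ is Lipschitz in $(b,I)$ for the uniform norm.

Suppose that $b$ makes $K$ steps $+1$ and $K+i$ steps $-1$, and that $I$ is an integer. Put $H=M(1)$. The envelope $\bar b$ makes $H$ up-steps followed by $H+i$ down-steps, and $\ell$ counts these steps. Before, between and after them, $\bar b-b$ traces $2H+i+1$ Dyck paths, possibly empty.

The transformation keeps these Dyck paths. It replaces the envelope by the path from $i$ that makes $I$ down-steps, then $H$ up-steps, then $H+i-I$ down-steps. The result is a nonnegative path from $i$ to $0$. Such a path is the contour of a plane forest with $i+1$ trees and $K$ edges.

Mark the vertex reached after the first $I+H$ envelope steps. It has height $H$ in tree number $I+1$. Conversely, a marked forest determines $I$ and $H$. Cutting its contour at the steps between trees and along the ancestral line of the mark recovers the Dyck paths. So pairs $(b,I)$ are in bijection with marked forests.

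Every such forest has $K+i+1$ vertices. Therefore $\mathcal T$ sends a uniform pair $(b,I)$ to a uniform nonnegative path from $i$ to $0$ with $K$ up-steps, and it preserves the jump times.

**Step 3: the coupling.** Put $i=j-1$. Given $(\tau,\tau')$, sample the number $K$ of up-steps of $S$ from its conditional law given $\tau'$.

Given $K$, the time $\tau'$ has the Gamma law with shape $2K+j$. Given both, the jump times before $\tau'$ are uniform order statistics, independent of the uniformly distributed sequence of steps.

Let $b=KF_K-(K+i)\tilde F_{K+i}$, for two independent uniform empirical distribution functions. Let $U$ be an independent uniform variable on $[0,1]$. By Step 2, we may realize $S$ as
$$S(\tau'r)=1+\mathcal T(b,\lfloor jU\rfloor)(r),\qquad0\le r<1.$$

As in Qian's coupling of bridges [Q], apply the empirical theorem of [KMT] to both samples, conditionally on $(K,\tau,\tau')$. This gives a Brownian bridge $B^\circ$, independent of $(K,\tau,\tau',U)$, such that
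$$\sup_r\big|b(r)+ir-\sqrt{2K+i}\,B^\circ(r)\big|\le C\log(2K+j+1)+Z,$$
where $Z$ has an exponential tail. Define
$$b^*(r)=\sqrt\tau B^\circ(r)-xr,\qquad W(\tau r)=\mathcal T(b^*,xU)(r),$$
and set $W=0$ after $\tau$.

We have $P(2K+j>j^2e^y)\le Ce^{-y/2}$. Both $\sqrt{\tau'}-\sqrt{2K+i}$ and $\|B^\circ\|$ have uniformly Gaussian tails, so their product has an exponential tail. On $\{|\tau-\tau'|\le C_0\}$, the Lipschitz property therefore gives
$$\sup_{r\le1}|S(\tau'r)-W(\tau r)|\le C\big(|x-j|+\log(j+1)\big)+Z',\tag{5.2}$$
where $Z'$ has an exponential tail. The estimates in (a) follow.

**Step 4: the law of $W$.** The law of $W$ depends only on $x$, and it obeys Brownian scaling in $x$. Take $x=j\to\infty$ in the estimates just proved. Donsker's theorem for the stopped walk shows that $W$ is a stopped Brownian motion. Its hitting time of $0$ is at most $\tau$ and has the same law as $\tau$, so it equals $\tau$.

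For (b), the norm $\|S-W\|$ exceeds the left side of (5.2) by at most $\operatorname{osc}(W,C_0)$. Now apply (5.1). ∎

## 6. Proof of Theorem 4

Constants may now depend on $A,B,\alpha,\beta,u,T$. Multiply space by $n$ and time by $n^2$. Write $Y$ for the rescaled walk, which from $0$ jumps to $1$ at rate $q$ and dies at rate $k$. Keep the name $X$ for the rescaled limit. Put $N=n^2T$ and $\varepsilon=\varepsilon_n$, and note that $n\varepsilon\ge1$.

The *cost* of a coupling is $E\sup_{t\le N}(n\wedge|X_t-Y_t|)$, where $\Delta$ is at distance $n$ from all other points. Couplings can be glued, and costs are subadditive under gluing. We must find a coupling of cost $O(n\varepsilon\log n)$.

### 6.1 Upper bound when $c_3>0$

Lemma 7(a) couples the paths up to their first visit to $0$ at cost $O(\log n)$. This includes the cost of the event that the two hitting times differ. So we may start both processes at $0$. We first couple them without killing.

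**The passage from $0$ to $1$.** Suppose $c_2>0$ and put $\rho=nc_3/c_2$. The time $X$ takes to reach $1$ has Laplace transform $1/\phi(\lambda)$, where
$$\phi=\cosh z+\tfrac12\rho z\sinh z.$$
We factor it as in Kent [K]. The function $\phi$ is entire of order $\frac12$ in $\lambda$. At a zero, $e^{2z}=(\rho z-2)/(\rho z+2)$, and comparing moduli shows that $z$ is imaginary. So the zeros are $-\omega_l^2/2$, $l\ge0$, where $\omega_l\in(l\pi,l\pi+\pi/2)$ solves $\cot\omega=\rho\omega/2$. They are simple.

By Hadamard's theorem, the passage time is a sum of independent exponential variables with rates $\omega_l^2/2$. Let $p=\omega_0^2/2$, and let $V$ be the sum of the terms with $l\ge1$. Then $V$ has an exponential tail, uniformly in $n$. The passage time has mean $1+\rho$, so $1/p=\rho+O(1)$.

If $c_2=0$, put $p=0$ and $V=0$. Since $q=c^n_2/(nc^n_3)$, in both cases
$$r:=p\vee q\le C/n,\qquad|p-q|\le C\varepsilon/n.$$

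**The coupling.** Take a Poisson process of rate $r$. Offer each point to $X$ with probability $p/r$ and to $Y$ with probability $q/r$. Give the points independent marks $(V,W,S)$, where $(W,S)$ is as in Lemma 7(b) and $V$ is independent of $(W,S)$.

Each process starts *idle*. An idle process accepts the next point offered to it and becomes *busy*. The walk then follows $S$ for time $\tau'$. The process $X$ waits for time $V$ and then follows $W$ for time $\tau$. Afterwards the process is idle again.

Set $Y=0$ while $Y$ is idle. On each idle period of $X$ together with the wait that follows it, insert a sticky Brownian passage from $0$ to $1$, conditioned on that duration. If $c_2=0$, set $X\equiv0$. By the strong Markov property and the factorization above, both processes have the correct laws.

Call an accepted point *matched* if both processes accept it, and *unmatched* otherwise. Let $\gamma=L/n^2$, with $L\ge1$ a constant to be chosen, and set
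$$\Phi=\int_0^\infty e^{-\gamma t}P(\text{exactly one process is idle at }t)\,dt,\qquad M=E\sum_{t_i\text{ unmatched}}e^{-\gamma t_i}.$$
Both quantities are finite. An unmatched point either arrives while exactly one process is idle or is offered to only one process. Hence
$$M\le r\Phi+|p-q|/\gamma\le C\Phi/n+Cn\varepsilon.$$

Suppose exactly one process is idle at time $t$. Then either $t$ lies between the two completion times of a matched point, or the other process is busy with an unmatched point. Whether a point is accepted does not depend on its own mark. So, for $n^2\ge L$,
$$\Phi\le\frac r\gamma E|V+\tau-\tau'|+M\,E\big[(V+\tau+\tau')\wedge\gamma^{-1}\big]\le Cn+\frac{Cn}{\sqrt L}M.$$
The constants in these two inequalities do not depend on $L$. Choosing $L$ large gives
$$M\le Cn\varepsilon,\qquad\Phi\le Cn^2\varepsilon.\tag{6.1}$$

**The uniform error.** For each mark put $Z=\sup_{t\ge0}|W(t-V)-S(t)|$, with $W=0$ at negative times. By Lemma 7(b) and (5.1), $Z$ has an exponential tail. Let $Z^*$ be the largest $Z$ among the points in $[0,N]$. Their expected number is $O(n)$, so $EZ^*\le C\log n$.

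Let $H^*$ be the largest value of $\|W\|\vee\|S\|$ among the unmatched points in $[0,N]$. For one mark, this height exceeds $y$ with probability at most $2/y$. By (6.1),
$$E(H^*\wedge n)\le Ce^{LT}M\log n\le Cn\varepsilon\log n.$$

We claim that $|X_t-Y_t|\le\max(1,Z^*,H^*)$ for $t\le N$. If $X$ is idle or waiting, then $X_t\le1$. If it follows an unmatched mark, then $X_t\le H^*$. If it follows a matched mark that arrived at $t_i$, then $Y_t\ge S(t-t_i)$, so $X_t-Y_t\le Z^*$. The bound on $Y_t-X_t$ is obtained in the same way. So the cost without killing is $O(n\varepsilon\log n)$.

**Killing.** While at $0$, the process $X$ dies at rate $k'=c_1/(n^2c_3)$, and $|k-k'|\le C\varepsilon/n^2$. Use independent-of-the-paths Poisson killing clocks that share a common part of rate $k\wedge k'$.

Suppose that exactly one of the unkilled processes is at $0$. Then exactly one is idle, or $X$ is in a wait $V$, or $0<X\le1$. The expected durations of these three situations before time $N$ are $O(n^2\varepsilon)$ by (6.1), $O(rN)=O(n)$, and $O(n)$ by (2.4).

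Hence the probability that one process dies before time $N$ without the other dying simultaneously is $O(\varepsilon)$. This adds $O(n\varepsilon)$ to the cost.

### 6.2 Upper bound when $c_3=0$

Now $c_2>0$ and $1/q=nc^n_3/c^n_2\le Cn\varepsilon$. If $c_1=0$, Theorem 3 shows that $Y$ dies before time $N$ with probability $O(\varepsilon)$, so we may set $k=0$. In either case, $k/q=c_1/(c_2n)$.

Let $\chi$ be the smaller root of
$$\chi(q-\chi/2)=k(1-\chi).\tag{6.2}$$
Since $k/q$ and $k/q^2$ are $O(\varepsilon)$, we have $\chi=(k/q)(1+O(\varepsilon))$, and $\chi\le q$ for large $n$. Let $\xi$ be the walk whose boundary rates are $(\frac12,\frac\chi2)$ in place of $(q,k)$.

We first couple $Y$ with $\xi$. The construction is a killed, discrete version of Warren's representation of sticky Brownian motion [W].

**The case $q\le\frac12$.** Let $U$ be an independent chain on $\mathbb N$. It steps up at rate $\frac12-q$, steps down from positive sites at rate $\frac12$, and dies from $0$ at rate $\chi/2$. Put
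$$\vartheta=\frac{1-2q}{1-\chi}\le1-q.$$
Direct substitution shows that the law $(1-\vartheta)\vartheta^i$ is a left eigenvector of the generator of $U$. The eigenvalue is $-\chi(1-\vartheta)/2$, which equals $-k$ by (6.2). Start $U$ from this law. Its lifetime is then exponential with rate $k$, and $P(U_t=i)\le\vartheta^i$.

Run $U$ only while the unkilled version of $Y$ is at $0$, and kill both when $U$ dies. This gives $Y$ the correct law. The sum $Y+U$ has the jump and death rates of $\xi$, so we take $\xi=Y+U$. Since
$$P\Big(\sup_{t\le N}U_t\ge i\Big)\le(1+N)\vartheta^{i-1}\qquad(i\ge1),$$
the cost is at most $Cq^{-1}\log n\le Cn\varepsilon\log n$. Also $EU_0\le1/q$.

**The case $q>\frac12$.** We exchange the roles of the two walks. Let $U$ live on $\{0,1\}$, with rate $q-\frac12$ from $0$ to $1$, rate $\frac12$ from $1$ to $0$, and death rate $k$ at $0$. By (6.2), its principal eigenvalue is $-\chi/2$. Start $U$ from the corresponding quasi-stationary law.

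Run $U$ while the unkilled version of $\xi$, started at $\lfloor un\rfloor$, is at $0$, and kill both when $U$ dies. Then $\xi$ has the correct law, and $\xi+U$ has the rates of $Y$. The cost is at most $1$.

The starting point of $\xi+U$ may be too high by $1$. Correcting it costs $O(\log n)$. Indeed, Lemma 7(a) couples the walks from the two starting points to one Brownian motion, and we let them coincide after a common hitting time of $0$.

**Coupling $\xi$ with $X$.** In both cases $\xi_0\ge\lfloor un\rfloor$ and $E|\xi_0-un|\le Cn\varepsilon$.

If $c_1=0$, then $\xi$ and $X$ are obtained from a free walk and a Brownian motion by the map $f\mapsto f-\min(0,\inf_{[0,\cdot]}f)$. This map is 2-Lipschitz, so [KMT] gives cost $O(n\varepsilon+\log n)$.

If $c_1>0$, let $\mathcal E$ be an independent exponential variable of mean one, and put
$$\eta=\frac qk\,\mathcal E,\qquad\eta'=\Big\lceil\frac{\mathcal E}{|\log(1-\chi)|}\Big\rceil.$$
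Then $E|\eta-\eta'|\le Cn\varepsilon$. The process $X$ dies when its local time reaches $\eta$. The walk $\xi$ dies at its $\eta'$-th attempt to step below $0$.

So, with $W$ started at $un+\eta$ and $S$ started at $\xi_0+\eta'$, we may take
$$X_t=W_t-\min\big(\eta,\inf_{[0,t]}W\big),\qquad\xi_t=S_t-\min\big(\eta',\inf_{[0,t]}S\big).$$
These processes die when $W$ and $S$, respectively, hit $0$.

Apply Lemma 7(a) conditionally on $(\xi_0,\mathcal E)$. The lifetimes differ with probability $O(\varepsilon)$. When they agree, the uniform error is at most $2\|W-S\|+|\eta-\eta'|$. The cost is again $O(n\varepsilon+\log n)$. This completes the upper bound.

### 6.3 Lower bound

Theorem 3 at time $T$ gives $\mathcal W_n\ge C^{-1}\varepsilon_n$. For the logarithmic term we follow Bártfai's argument [B].

Choose $a\ge1$ so large that $\delta=1/(2\log(2ae))$ satisfies $a\delta\ge16$. Put $l=\lceil\delta\log n\rceil$, and take $\lfloor an/l\rfloor$ disjoint time blocks of length $l/a$ in $[0,n]$. With probability tending to one, neither process reaches $0$ before time $n$. So we may treat both as free processes.

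In a given block, the walk makes exactly $l$ up-steps and no down-step with probability
$$e^{-l/a}\frac{(l/2a)^l}{l!}\ge(2ae)^{-l}\ge C^{-1}n^{-1/2}.$$
The Brownian increment over a block is at least $l/2$ with probability at most $e^{-al/8}\le n^{-2}$.

With probability tending to one, therefore, the walk has increment $l$ in some block, while every Brownian block increment is below $l/2$. Under any coupling, the uniform error is then at least $l/4$. Returning to the original units gives $\mathcal W_n\ge C^{-1}n^{-1}\log n$. ∎

## References

[ABP] J. C. Arroyave, E. Barros, E. Pimenta, *Scaling limit of boundary random walks: a martingale problem approach*, arXiv:2507.10528.

[AKU] S. Ankirchner, T. Kruse, M. Urusov, *Wasserstein convergence rates for random bit approximations of continuous Markov processes*, arXiv:1903.07880.

[ALV] A. Anagnostakis, A. Lejay, D. Villemonais, *General diffusion processes as the limit of time-space Markov chains*, arXiv:2206.03713.

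[B] P. Bártfai, *Die Bestimmung der zu einem wiederkehrenden Prozess gehörenden Verteilungsfunktion aus den mit Fehlern behafteten Daten einer einzigen Realisation*, Studia Sci. Math. Hungar. 1 (1966).

[BH] N. Bou-Rabee, M. Holmes-Cerfon, *Sticky Brownian motion and its numerical solution*, SIAM Rev. 62 (2020).

[BP] J. Bertoin, J. Pitman, *Path transformations connecting Brownian bridge, excursion and meander*, Bull. Sci. Math. 118 (1994).

[EFJP] D. Erhard, T. Franco, M. Jara, E. Pimenta, *A functional central limit theorem for the general Brownian motion on the half-line*, arXiv:2408.06830.

[F] W. Feller, *The parabolic differential equations and the associated semi-groups of transformations*, Ann. of Math. 55 (1952).

[IM] K. Itô, H. P. McKean, *Brownian motions on a half line*, Illinois J. Math. 7 (1963).

[K] J. T. Kent, *Eigenvalue expansions for diffusion hitting times*, Z. Wahrsch. Verw. Gebiete 52 (1980).

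[KMT] J. Komlós, P. Major, G. Tusnády, *An approximation of partial sums of independent RV's, and the sample DF. I*, Z. Wahrsch. Verw. Gebiete 32 (1975).

[LL] G. Lawler, V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.

[LW1] L. Li, Z. Wang, *From boundary random walks to Feller's Brownian motions*, arXiv:2512.24734.

[LW2] L. Li, Z. Wang, *Discrete approximations of Feller's Brownian motions*, arXiv:2612.16057.

[MLZ] C. Meier, L. Li, G. Zhang, *Markov chain approximation of one-dimensional sticky diffusions*, arXiv:1910.14282.

[Q] W. Qian, *Coupling Brownian loop soups and random walk loop soups at all polynomial scales*, arXiv:2601.02992.

[R] L. C. G. Rogers, *Itô excursion theory via resolvents*, Z. Wahrsch. Verw. Gebiete 63 (1983).

[T] V. Thomée, *Galerkin Finite Element Methods for Parabolic Problems*, 2nd ed., Springer, 2006.

[W] J. Warren, *Branching processes, the Ray–Knight theorem, and sticky Brownian motion*, Séminaire de Probabilités XXXI (1997).
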